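\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Mean value properties and sharp rates for $p$-Laplace problems]
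{Game theoretical mean value properties for non-homogeneous $p$-Laplace problems:\\ the full range of $p$ and sharp convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\in(1,\infty)$ we construct a monotone averaging operator, independent of $f$, whose asymptotic mean value formula characterizes the solutions of $\Delta_pu=f$. Its dynamic programming principle is solved by the value of a two-player game, and these values converge to the solution of the Dirichlet problem. Such games were known for $p>2$, without a rate of convergence. For steps of length $h$ and Lipschitz $f$, we prove that the uniform error is $O(h)$ if $f\equiv0$, is $O(h\log\frac1h)$ if $p\le2$ or if $f$ has a strict sign, and is $O((h\log\frac1h)^{1/(p-1)})$ otherwise. Nothing is assumed about the critical points of $u$. For $p\neq2$ the three rates are attained by this game, logarithms included. We also characterize $p$-harmonic functions by two mean value inequalities that hold at every point and have no error term.
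\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about mean value formulas, dynamic programming principles and games for the equation
\begin{equation}\label{eq:pde}
\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)=f,\qquad 1<p<\infty,
\end{equation}
and about the speed at which the values of the games approach its solutions.

We first recall what is known. Away from critical points, $\Delta_p\varphi=|\nabla\varphi|^{p-2}\Delta_p^{\rm N}\varphi$, where $\Delta_p^{\rm N}$ is the normalized $p$-Laplacian. If $f=0$, the first factor can be dropped. This is the basis of the tug-of-war with noise of Peres and Sheffield \cite{PS} and of the mean value formula of Manfredi, Parviainen and Rossi \cite{MPR}. Adding a running payoff to those games leads to $\Delta_p^{\rm N}u=f$, which is a different equation. The first game for \eqref{eq:pde} was found in \cite{dTR}. We write $J_p(t)=\sgn(t)|t|^{1/(p-1)}$.

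\begin{theorem}[del Teso--Rossi \cite{dTR}]
Let $p>2$. There are two monotone averaging operators $A_\veps^\pm$, to be used according to the sign of $f(x)$, such that the formula
\[
u(x)=A_\veps^\pm[u](x)-\veps^2J_p(f(x))+o(\veps^2),
\]
understood in the viscosity sense, characterizes the solutions of \eqref{eq:pde}. In domains with a uniform exterior ball condition, the Dirichlet problem for this formula without the error term is solved by the value of a game, and these values converge uniformly to the solution of the Dirichlet problem for \eqref{eq:pde}.
\end{theorem}

Del Teso, Fuertes Mor\'an and Rossi \cite{dTFR} later merged the two operators into one, whose expansion also holds at critical points, again for $p>2$. These works do not cover the singular range $1<p<2$, and \cite{dTR} points out that its method does not apply there. They also give no rate of convergence for the values. Even for $f=0$, the estimate of the order of the step in \cite{PS} is obtained for solutions with nonvanishing gradient.

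Our \textbf{main goal} is to settle both points with a single game:
\begin{enumerate}[(i)]
\item the mean value formula and the game should cover all $p\in(1,\infty)$ and all continuous $f$;
\item the rate of convergence should be determined exactly, with no assumption on critical points.
\end{enumerate}

Here is the idea behind (i). With $\alpha=(p-2)/(p-1)$, and if $\Delta_p^{\rm N}\varphi>0$, we have $J_p(\Delta_p\varphi)=|\nabla\varphi|^\alpha(\Delta_p^{\rm N}\varphi)^{1-\alpha}$. For $a,n>0$ the function
\[
c\longmapsto \alpha c^{1-\alpha}a+(1-\alpha)c^{-\alpha}n
\]
has the critical value $a^\alpha n^{1-\alpha}$. For $p>2$ this is a minimum, which is the starting point of \cite{dTR}. For $p<2$ it is a maximum, and the coefficient of $a$ is negative. That sign is compatible with monotonicity if the slope $a$ is measured downhill. Hence the same two kinds of operators serve for $p<2$, with their roles exchanged. A median selects the right one for every $p$ and either sign of $\Delta_p\varphi$.

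\subsection*{Main difficulties} Most of the work goes into (ii).

\noindent$\bullet$ Solutions of \eqref{eq:pde} need not be $C^2$ at critical points, so they cannot be inserted in a Taylor expansion. In fact, an asymptotic mean value formula can fail pointwise for $p$-harmonic functions \cite{ACP}. We use an inf-convolution of the solution at a scale close to the step $h$.

\noindent$\bullet$ The inf-convolution is only semiconcave, so an error term involving higher derivatives would be useless. We therefore choose a noise whose mean value property is \emph{exact} for $\Delta_p^{\rm N}$ with frozen coefficients. The remaining error is quadratic in the oscillation of the gradient. A second inf-convolution lowers the function by a large multiple of the same quadratic quantity, and this absorbs the error.

\noindent$\bullet$ For $f=0$ only the direction of the gradient matters, and minima over balls suffice. For $f\ne0$ its modulus must be controlled at all sizes, which calls for an exponential kernel. This produces a logarithm, which turns out to be present in the true error.

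\subsection*{Main novelties} To our knowledge, the following results are new.

\noindent$\bullet$ A game, and a mean value formula of the above type, for \eqref{eq:pde} with $1<p<2$.

\noindent$\bullet$ Error estimates for all $p$, with matching lower bounds (Theorems \ref{thm:rate} and \ref{thm:sharp}). In particular, $p$-harmonic functions are approximated to order $h$ whatever their critical set.

\noindent$\bullet$ A pointwise, non-asymptotic mean value characterization of $p$-harmonic functions (Theorem \ref{thm:exact}).

\subsection*{Comments on related literature}
The representation of a geometric mean by weighted sums is taken from \cite{dTR}, and the use of maxima and minima to remove the dependence on the sign is in \cite{dTFR}. Noise on ellipsoids oriented by the players was used by Lewicka \cite{Lew}, who treated $f=0$ for all $p$ and exterior corkscrew domains; see also \cite{AP}. An implicit mean value formula for \eqref{eq:pde} is given in \cite{dTL}. Qualitative convergence of dynamic programming principles is studied in \cite{dTMP,dTRR}.

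Theorem \ref{thm:exact} is an analogue for finite $p$ of the lemma of Armstrong and Smart \cite{AS} on infinity harmonic functions, which underlies the rates in \cite{BCR}. For uniformly elliptic equations, Caffarelli and Souganidis \cite{CS} obtained algebraic rates through inf-convolutions. We also use the two-sided bounds at intermediate convolutions from \cite{LL}, and the coupling of square roots of diffusion matrices familiar from \cite{CIL}.

\subsection*{Organization of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:exp} contains the expansions and the two key inequalities for inf-convolutions. Section \ref{sec:dpp} treats the dynamic programming principle and its rates, and Section \ref{sec:game} the game. Appendix \ref{app:A} proves an algebraic identity, and Appendix \ref{app:B} deals with viscosity solutions.

\subsection*{Notation}
Throughout, $d\ge1$, $p\in(1,\infty)$, $h\in(0,1)$ and
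\[
q=\frac1{p-1},\quad \alpha=1-q,\quad p'=1+q,\quad \ell=\min\{1,\sqrt{p-1}\},\quad L=\max\{1,\sqrt{p-1}\}.
\]
For a unit vector $\nu$ we put $\Sigma_\nu=I+(p-2)\nu\otimes\nu$. Thus $\Delta_p^{\rm N}\varphi=\tr(\Sigma_\nu D^2\varphi)$ with $\nu=\nabla\varphi/|\nabla\varphi|$. The median of three numbers is denoted by $\med$, and the modulus of continuity of $f$ by $\omega_f$. Solutions of \eqref{eq:pde} are continuous weak solutions. The standard facts that we use about them are listed in Appendix \ref{app:B}.

\section{Main results}\label{sec:main}

\subsection{Asymptotic expansions and mean value properties}

Let $\sigma_\nu$ be the law of $t\Sigma_\nu^{1/2}\vartheta$, where $t$ and $\vartheta$ are independent and uniformly distributed on $(0,1)$ and on $\mathbb S^{d-1}$. It is supported in the ellipsoid $E_\nu=\Sigma_\nu^{1/2}B_1$, where $B_\ell\subset E_\nu\subset B_L$, and its density there is
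\[
k_\nu(v)=k_0|\Sigma_\nu^{-1/2}v|^{1-d}\ge k_0,\qquad k_0=\frac1{|\mathbb S^{d-1}|\sqrt{p-1}}.
\]
We tilt it in the direction $\nu$: let $\mu_\nu$ be the probability measure with density $k_\nu(v)+\frac{k_0}2(\nu\cdot v)\mathbf 1_{B_\ell}(v)$. Then
\begin{equation}\label{eq:moments}
\mu_\nu\ge\tfrac12\sigma_\nu,\qquad \int v\dd\mu_\nu=b\nu,\qquad\int v\otimes v\dd\mu_\nu=\frac{\Sigma_\nu}{3d},\qquad\text{where } b=\frac{k_0}2\int_{B_\ell}v_1^2\dd v.
\end{equation}
For a bounded Borel function $\varphi$, define
\[
\Sh_h^+[\varphi](x)=\max_{|\nu|=1}\int\varphi(x+hv)\dd\mu_\nu(v),\qquad
\Sh_h^-[\varphi](x)=\min_{|\nu|=1}\int\varphi(x+hv)\dd\mu_\nu(v),
\]
and $\M_h=\frac12(\Sh_h^++\Sh_h^-)$. The integrals are continuous in $(x,\nu)$, because translations and rotations act continuously on $L^1$. Next, put
\[
\Gamma_h=\big\{(|\alpha|c^{1-\alpha},(1-\alpha)c^{-\alpha}):h^2\le c\le1\big\}\cup\{(0,h^{-2\alpha})\},\qquad
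\theta=\frac{h^{2\max\{\alpha,0\}}}{1+2|\alpha|}.
\]
Every $(s,t)\in\Gamma_h$ satisfies $s\ge0$, $t>0$ and $\theta(s+t)\le1$. Consider the averages
\begin{align*}
\A_h^+[\varphi]&=\min_{(s,t)\in\Gamma_h}\big\{\theta s\,\Sh_h^+[\varphi]+\theta t\,\M_h[\varphi]+(1-\theta s-\theta t)\varphi\big\},\\
\A_h^-[\varphi]&=\max_{(s,t)\in\Gamma_h}\big\{\theta s\,\Sh_h^-[\varphi]+\theta t\,\M_h[\varphi]+(1-\theta s-\theta t)\varphi\big\},
\end{align*}
and $\A_h^0[\varphi]=\theta\M_h[\varphi]+(1-\theta)\varphi$. Our operator is
\begin{equation}\label{eq:A}
\A_h[\varphi]=\med\big\{\A_h^+[\varphi],\A_h^0[\varphi],\A_h^-[\varphi]\big\}.
\end{equation}
It is monotone, it commutes with adding constants and with multiplication by real numbers, and $\A_h[\varphi](x)$ only involves values of $\varphi$ in $B_{Lh}(x)$. Finally, we set
\[
\gamma=\frac{b^{p-2}}{6d},\qquad \veps^2=\theta\gamma^qh^{p'}.
\]
Thus $\veps^2$ is a constant multiple of $h^{2+|\alpha|}$. For $p>2$ this is the relation between $\veps$ and the largest radius used in \cite{dTR}.

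We call $\varphi$ \emph{admissible at $x$} if it is $C^2$ near $x$ and either $\nabla\varphi(x)\ne0$ or $\varphi(y)-\varphi(x)=o(|y-x|^{p'})$. In the second case we set $\Delta_p\varphi(x)=0$, which is the classical value for $p\ge2$. For $p>2$ every $C^2$ function is admissible.

\begin{theorem}\label{thm:exp}
Let $p\in(1,\infty)$.
\begin{enumerate}[\rm(a)]
\item If $\varphi$ is admissible at $x$, then $\A_h[\varphi](x)=\varphi(x)+\veps^2J_p(\Delta_p\varphi(x))+o(\veps^2)$ as $h\to0^+$.
\item If $\varphi$ is $C^3$ near $x$ and $\nabla\varphi(x)\ne0$, then $\A_h[\varphi](x)=\varphi(x)+\veps^2J_p(\Delta_p\varphi(x)+O(h))$. The error is uniform under a local $C^3$ bound for $\varphi$ and a positive lower bound for $|\nabla\varphi(x)|$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Asymptotic mean value property]\label{cor:amvp}
Let $p\in(1,\infty)$, let $\Omega$ be open and let $u,f\in C(\Omega)$. Then $\Delta_pu=f$ in $\Omega$ if and only if
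\[
u=\A_h[u]-\veps^2J_p(f)+o(\veps^2)\quad\text{in }\Omega
\]
in the viscosity sense (Definition \ref{def:visc}).
\end{corollary}

For $f=0$ one can dispense with both the test functions and the error term. Write $\underline u_r(x)=\min_{\overline B_r(x)}u$ and $\overline u_r(x)=\max_{\overline B_r(x)}u$.

\begin{theorem}[Exact mean value inequalities]\label{thm:exact}
Let $p\in(1,\infty)$. There is $K=K(p,d)$ such that $u\in C(\Omega)$ is $p$-harmonic in the open set $\Omega$ if and only if
\[
\M_h[\underline u_r](x)\le\underline u_r(x)\quad\text{and}\quad\M_h[\overline u_r](x)\ge\overline u_r(x)
\qquad\text{whenever } r\ge Kh \text{ and } \overline B_{2r}(x)\subset\Omega.
\]
\end{theorem}

\subsection{The dynamic programming principle and the game}

Let $\Omega$ be bounded and open, $f\in C(\overline\Omega)$ and $g\in C_{\rm b}(\R^d\setminus\Omega)$. We compare the problems
\begin{equation}\label{eq:D}\tag{D}
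\Delta_pu=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
\end{equation}
\begin{equation}\label{eq:DPP}\tag{DPP}
u_h=\A_h[u_h]-\veps^2J_p(f)\ \text{ in }\Omega,\qquad u_h=g\ \text{ in }\R^d\setminus\Omega.
\end{equation}
We always extend $u$ by $g$ outside $\Omega$. Two conditions on $\Omega$ will be used.
\begin{enumerate}
\item[(C)] \emph{Exterior corkscrews:} there is $c_\Omega\in(0,1)$ such that, for all $x_0\in\partial\Omega$ and all small $r>0$, the set $B_r(x_0)\setminus\overline\Omega$ contains a ball of radius $c_\Omega r$.
\item[(B)] \emph{Exterior balls:} there is $\varrho>0$ such that every $x_0\in\partial\Omega$ lies on the boundary of a ball of radius $2\varrho$ disjoint from $\Omega$.
\end{enumerate}
Condition (B) is the hypothesis of \cite{dTR}. It implies (C), which also holds for Lipschitz domains.

\begin{theorem}\label{thm:conv}
Let $p\in(1,\infty)$. For each $h\in(0,1)$, problem \eqref{eq:DPP} has a unique bounded Borel solution $u_h$. If {\rm(C)} holds, then $u_h\to u$ uniformly in $\overline\Omega$ as $h\to0^+$, where $u$ solves \eqref{eq:D}.
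\end{theorem}

The next two theorems are the main results of the paper. Put $\rho_h=h\log(1/h)$.

\begin{theorem}[Error estimates]\label{thm:rate}
Let $p\in(1,\infty)$, assume {\rm(B)}, and let $g\in C^2_{\rm b}(\R^d)$. There are $C,h_0>0$, depending only on $p$, $d$, $\Omega$ and bounds for $\|f\|_\infty$ and $\|g\|_{C^2}$, such that the following hold for $h<h_0$.
\begin{enumerate}[\rm(a)]
\item If $f\equiv0$, then $\sup_\Omega|u_h-u|\le Ch$.
\item If $f\ge c_0>0$ or $f\le-c_0<0$, then $\sup_\Omega|u_h-u|\le C(\rho_h+\omega_f(\rho_h))$. Here $C$ also depends on $c_0$.
\item For every $f\in C(\overline\Omega)$,
\[
\sup_\Omega|u_h-u|\le C\big(\rho_h+\omega_f(\rho_h)\big)^{\min\{1,\frac1{p-1}\}}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
In each of the following cases there is $c>0$ such that the stated bound holds for all small $h$.
\begin{enumerate}[\rm(a)]
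\item For all $p$ and $d$, with $\Omega=B_1$, $f\equiv0$ and a suitable smooth $g$, we have $\sup_\Omega|u_h-u|\ge ch$.
\item For $p\ne2$, with $\Omega=(-3,3)$, $f\equiv1$ and $g\equiv0$, we have $\sup_\Omega|u_h-u|\ge c\rho_h$.
\item For $p>2$, with $\Omega=(-3,3)$, $g\equiv0$ and suitable $f=f_h$, bounded in every $C^k$ uniformly in $h$, we have $\sup_\Omega|u_h-u|\ge c\rho_h^{1/(p-1)}$. Here $u$ solves \eqref{eq:D} with right-hand side $f_h$.
\end{enumerate}
\end{theorem}

\subsection*{The game} Player I maximizes and Player II minimizes. A token starts at $x_0\in\Omega$. When it is at $x_k\in\Omega$, a turn is played as follows.
\begin{enumerate}[\rm g(i)]
\item Player I either asks to be \emph{favored} or passes. If Player I passes, Player II either asks to be favored or passes.
\item If a player is favored, the opponent chooses $(s,t)\in\Gamma_h$. If both have passed, $(s,t)=(0,1)$.
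\item With probability $\theta s$ the favored player moves. With probability $\theta t$ a fair coin decides who moves. Otherwise $x_{k+1}=x_k$.
\item The player who moves picks a unit vector $\nu$, and $x_{k+1}=x_k+hv$ with $v$ sampled from $\mu_\nu$.
\end{enumerate}
At the first time $\tau$ with $x_\tau\notin\Omega$, Player II pays Player I the amount
\begin{equation}\label{eq:payoff}
g(x_\tau)-\veps^2\sum_{k<\tau}J_p(f(x_k)).
\end{equation}
The rules for moving do not depend on $f$.

\begin{theorem}\label{thm:game}
For all $p\in(1,\infty)$ and $h\in(0,1)$, the game has a value, and this value is $u_h$.
\end{theorem}

\subsection{Scope of the results}
For $p\ne2$ and Lipschitz $f$, Theorem \ref{thm:sharp} shows that none of the estimates in Theorem \ref{thm:rate} can be improved for this game. In particular, the natural guess that the error is always $O(h)$ is false for it.

These lower bounds concern the operator \eqref{eq:A}. Those in (b) and (c) are one-dimensional, and (c) concerns the estimate that is uniform in $f$. We do not exclude that another operator avoids the logarithm or the exponent $1/(p-1)$. The upper bounds rely on the particular measures $\sigma_\nu$, and we do not prove them for the operators of \cite{MPR,dTR,dTFR}.

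\section{Asymptotic expansions and mean value inequalities}\label{sec:exp}

In this section $C$ and $c$ are positive constants depending only on $p$ and $d$, unless stated otherwise.

\subsection{Expansions for $C^2$ and $C^3$ functions}

For a function $\varphi$ and a point $x$, put
\[
a^+=\Sh_h^+[\varphi](x)-\varphi(x),\qquad a^-=\varphi(x)-\Sh_h^-[\varphi](x),\qquad a^0=\tfrac12(a^+-a^-)=\M_h[\varphi](x)-\varphi(x).
\]
Let $a=a^+$ if $\alpha a^0\ge0$, and $a=a^-$ otherwise. Define
\begin{equation}\label{eq:Phi}
\Phi(a^+,a^-)=a^0\big(\med\{|a^0|,\,a,\,h^{-2}|a^0|\}\big)^{p-2},\qquad \Delta_p^h\varphi(x)=\frac{\Phi(a^+,a^-)}{\gamma h^p},
\end{equation}
with $\Phi=0$ if $a^0=0$. By Lemma \ref{lem:median},
\begin{equation}\label{eq:AvsDelta}
\A_h[\varphi]=\varphi+\veps^2J_p(\Delta_p^h\varphi),
\end{equation}
and $\Phi$ is nondecreasing in $a^+$ and nonincreasing in $a^-$. In particular, the equation in \eqref{eq:DPP} reads $\Delta_p^hu_h=f$.

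It is clear from \eqref{eq:Phi} that $\Phi$ is positively homogeneous of degree $p-1$ and has the sign of $a^0$. Moreover,
\begin{equation}\label{eq:Phibounds}
|\Phi|\le\max\{|a^+|,|a^-|\}^{p-1},\qquad\text{and}\qquad|\Phi-a^0a^{p-2}|\le h^2a^{p-1}\quad\text{if }|a^0|<a.
\end{equation}
For the second bound, note that the two terms agree unless $|a^0|<h^2a$. In that case they have the same sign, and both have modulus at most $h^2a^{p-1}$.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By \eqref{eq:AvsDelta} we must estimate $\Delta_p^h\varphi(x)-\Delta_p\varphi(x)$. If $\varphi(y)-\varphi(x)=o(|y-x|^{p'})$, then $a^\pm=o(h^{p'})$, and \eqref{eq:Phibounds} gives $\Delta_p^h\varphi(x)\to0$.

Now let $\nabla\varphi(x)=\lambda e$ with $\lambda>0$ and $|e|=1$. Let $\mathcal E$ stand for $o(1)$ in case (a) and for $O(h)$ in case (b). By \eqref{eq:moments}, uniformly in $\nu$,
\[
\int\varphi(x+hv)\dd\mu_\nu-\varphi(x)=bh\lambda\,\nu\cdot e+\frac{h^2}{6d}\tr(\Sigma_\nu D^2\varphi(x))+h^2\mathcal E.
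\]
Comparing a maximizer $\nu$ with $e$ gives $|\nu-e|^2\le O(h)|\nu-e|+h\mathcal E$, so $|\nu-e|=\mathcal E$. Likewise, a minimizer satisfies $|\nu+e|=\mathcal E$. Hence
\[
a^\pm=bh\lambda\pm\frac{h^2}{6d}\Delta_p^{\rm N}\varphi(x)+h^2\mathcal E,\qquad a^0=\frac{h^2}{6d}\Delta_p^{\rm N}\varphi(x)+h^2\mathcal E.
\]
Now \eqref{eq:Phibounds} yields $\Delta_p^h\varphi(x)=\lambda^{p-2}\Delta_p^{\rm N}\varphi(x)+\mathcal E$.
\end{proof}

Corollary \ref{cor:amvp} is deduced from Theorem \ref{thm:exp} in Appendix \ref{app:B}.

\subsection{Averages of semiconcave functions}

We write $\sigma_\nu(\phi)=\int\phi\dd\sigma_\nu$, and likewise for $\mu_\nu$. Define
\[
G_\nu(v)=k_0\,\mathbf 1_{E_\nu}(v)\int_{|\Sigma_\nu^{-1/2}v|}^1(1-s)s^{1-d}\dd s,\qquad G_0(v)=\frac{k_0}4(\ell^2-|v|^2)_+ .
\]
These functions belong to $W^{1,1}(\R^d)$. For every $\nu$,
\begin{equation}\label{eq:G}
0\le G_0\le k_\nu,\qquad 0\le G_\nu\le k_\nu,\qquad|\nabla G_\nu|\le Ck_\nu,\qquad\int G_0=b,\qquad\int G_\nu=\frac1{6d}.
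\end{equation}
The first two bounds are the reason for taking a density that is singular at the origin. Semiconcave functions are twice differentiable almost everywhere, and $D^2$ denotes this pointwise Hessian.

\begin{lemma}\label{lem:green}
Let $\phi$ be Lipschitz and semiconcave in $B_{2L}$, with $\phi(0)=0$.
\begin{enumerate}[\rm(a)]
\item If $\tr(\Sigma_\nu D^2\phi)\le F$ a.e., with $F$ bounded, then $\sigma_\nu(\phi)\le\int G_\nu F$.
\item For every $e\in\R^d$ we have $|\sigma_\nu(\phi)|\le L\,\sigma_\nu(|\nabla\phi-e|)$.
\item We have $\mu_\nu(\phi)=\sigma_\nu(\phi)+\nu\cdot\bar\xi$, where $\bar\xi=\frac{k_0}2\int_{B_\ell}v\,\phi(v)\dd v=\int G_0\nabla\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ is smooth, its mean over $\partial B_t$ is $\phi(0)+|\mathbb S^{d-1}|^{-1}\int_0^ts^{1-d}\int_{B_s}\Delta\phi\dd v\dd s$. Apply this to $\phi\circ\Sigma_\nu^{1/2}$ and average over $t\in(0,1)$. The result is
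\[
\sigma_\nu(\phi)-\phi(0)=\int G_\nu\tr(\Sigma_\nu D^2\phi).
\]
If $\phi$ is semiconcave, the singular part of its distributional Hessian is nonpositive. So $\tr(\Sigma_\nu D^2\phi)\le F$ in the sense of distributions, and (a) follows by mollification.

For (b), use $\sigma_\nu(e\cdot v)=0$ and the fact that, for almost every $\vartheta$ and all $t\in(0,1)$,
\[
|\phi(t\Sigma_\nu^{1/2}\vartheta)-e\cdot t\Sigma_\nu^{1/2}\vartheta|\le L\int_0^1|\nabla\phi(s\Sigma_\nu^{1/2}\vartheta)-e|\dd s.
\]
Part (c) is the definition of $\mu_\nu$ followed by an integration by parts.
\end{proof}

\subsection{An exact inequality for $p$-harmonic functions}

The next result, applied to $\pm u$, gives the direct implication in Theorem \ref{thm:exact}. The converse is proved in Section \ref{sec:conv}.

\begin{proposition}\label{prop:ball}
Let $w$ be $p$-harmonic in $B_{4R}(x_0)$ and let $W=\underline w_{2R}$. If $\kappa=h/R$ is smaller than a constant depending only on $p$ and $d$, then $\M_h[W](x_0)\le W(x_0)$.
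\end{proposition}

\begin{proof}
By the minimum principle, $W(x_0)=w(y_0)$ for some $y_0=x_0-2Re$ with $|e|=1$. Let $x_1=x_0-Re$ and $V=\underline w_R$. Then $V(x_1)=w(y_0)=W(x_0)$.

For $x\in B_{2Lh}(x_1)$, choose a point $y=x-Rn$ with $|n|=1$ and $V(x)=w(y)$. For $x=x_1$ take $y=y_0$. Since $y$ minimizes $w$ over $\overline B_R(x)$, the vector $\zeta=\nabla w(y)$ equals $|\zeta|n$.

\textbf{Step 1: Semiconcavity.} We claim that
\begin{equation}\label{eq:semi1}
V(x+\xi)\le V(x)+\zeta\cdot\xi+C|\zeta||\xi|^2/R\qquad\text{for }|\xi|\le R/4.
\end{equation}
Let $z=y+\frac R2n$. For $|t|\le R/4$ put
\[
m(t)=\min_{\overline B_{R/2+t}(z)}w,\qquad\psi(t)=\int_0^t(1+2s/R)^{-(d-1)q}\dd s.
\]
The function $\psi(|\cdot-z|-R/2)$ is $p$-harmonic. By comparison in annuli, $m$ is a concave function of $\psi$; this is Hadamard's three spheres argument. Moreover, $m(0)=w(y)$ and $m(t)\le w(y-tn)=m(0)-|\zeta|t+o(t)$. Concavity therefore gives
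\[
m(t)\le m(0)-|\zeta|\psi(t)\le V(x)-|\zeta|t+C|\zeta|t^2/R.
\]
The ball $\overline B_R(x+\xi)$ contains $\overline B_{R/2+t}(z)$ for $t=\frac R2-|\frac R2n+\xi|$. This $t$ satisfies $|t|\le|\xi|$ and $-t\le n\cdot\xi+|\xi|^2/R$, which proves \eqref{eq:semi1}. In particular, $V$ is semiconcave in $B_{2Lh}(x_1)$, and $\nabla V(x)=\zeta$ at points of differentiability.

\textbf{Step 2: The gain from the larger ball.} For $s\in[0,1/8]$, the vector $\xi=sR(e-n)$ satisfies $|\xi-Re|\le R$. Hence $W(x+Re)\le V(x+\xi)$. We have $\zeta\cdot\xi=-sR(|\zeta|-\zeta\cdot e)$ and $|\zeta||\xi|^2=2s^2R^2(|\zeta|-\zeta\cdot e)$. Taking $s$ to be a small constant in \eqref{eq:semi1}, we obtain
\begin{equation}\label{eq:gain1}
W(x+Re)\le V(x)-cR(|\zeta|-\zeta\cdot e).
\end{equation}

\textbf{Step 3: Freezing the coefficients.} Suppose that $V$ is twice differentiable at $x$, and let $Y=D^2V(x)$. We claim that, for every unit vector $\nu$,
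\begin{equation}\label{eq:freeze1}
\tr(\Sigma_\nu Y)\le\frac CR|\zeta||n-\nu|^2=\frac{2C}R(|\zeta|-\zeta\cdot\nu).
\end{equation}
If $\zeta=0$, then $Y\le0$ by \eqref{eq:semi1}. So let $\zeta\neq0$.

In an orthonormal basis starting with $n$, let $C_\nu$ be the lower triangular Cholesky factor of $\Sigma_\nu$. Let $T=I+S$ be the multiple of $C_\nu C_n^{-1}$ whose first row is $(1,0,\dots,0)$. Then the range of $S$ is orthogonal to $n$, we have $|S|\le C|n-\nu|$, and $T\Sigma_nT^\top=k\Sigma_\nu$ with $k\ge c$. For small $\xi$ consider the point
\[
x'=y+\xi+R\,\frac{Rn+S\xi}{|Rn+S\xi|}=x+T\xi-\frac{|S\xi|^2}{2R}n+O(|\xi|^3).
\]
It lies at distance $R$ from $y+\xi$. Therefore
\[
w(y+\xi)\ge V(x')=w(y)+\zeta\cdot\xi+\frac12YT\xi\cdot T\xi-\frac{|\zeta|}{2R}|S\xi|^2+o(|\xi|^2).
\]
Lemma \ref{lem:jets}(a) gives $k\tr(\Sigma_\nu Y)\le|\zeta|\tr(S\Sigma_nS^\top)/R$, which implies \eqref{eq:freeze1}.

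\textbf{Step 4: Averaging.} Let $\lambda=|\nabla w(y_0)|$. If $\lambda=0$, then \eqref{eq:gain1} and \eqref{eq:semi1} give $W\le W(x_0)$ in $B_{Lh}(x_0)$, and we are done. Otherwise, for $v\in B_{2L}$ put
\begin{equation}\label{eq:rescale}
\tV(v)=\frac{V(x_1+hv)-V(x_1)}{h\lambda},\qquad\tW(v)=\frac{W(x_0+hv)-W(x_0)}{h\lambda},
\end{equation}
and $D_\nu=|\nabla\tV|-\nu\cdot\nabla\tV\ge0$. By Steps 1--3, almost everywhere,
\begin{equation}\label{eq:three}
\tV\le e\cdot v+C\kappa,\qquad\tW\le\tV-\frac c\kappa D_e,\qquad\tr(\Sigma_\nu D^2\tV)\le C\kappa D_\nu.
\end{equation}
It suffices to prove that $X:=\mu_\nu(\tW)+\mu_{-e}(\tW)\le0$ for every $\nu$. Suppose that $X>0$, and let $\bar\xi=\int G_0\nabla\tV$.

The function $Z=e\cdot v+C\kappa-\tV$ is nonnegative, and $0<X\le b(\nu\cdot e-1)+2C\kappa-\mu_\nu(Z)$. By \eqref{eq:moments}, it follows that $\sigma_\nu(|\tV-e\cdot v|)\le C\kappa$. For small $\kappa$, Lemma \ref{lem:green}(c) and \eqref{eq:G} then give
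\begin{equation}\label{eq:slopes}
\int G_0|\nabla\tV|\ge e\cdot\bar\xi\ge\frac b2,\qquad\int G_\nu\,\partial_e\tV=-\int\tV\,\partial_eG_\nu\le C.
\end{equation}
Recall that $D_\nu=\frac12|\nabla\tV||n-\nu|^2$ and $|\nabla\tV|=D_e+\partial_e\tV$. The triangle inequality gives
\[
\tfrac14|\nu-e|^2|\nabla\tV|-D_e\le D_\nu\le2D_e+|\nu-e|^2|\nabla\tV|\le6D_e+|\nu-e|^2\partial_e\tV.
\]
Combining this with Lemma \ref{lem:green}(a), \eqref{eq:G}, \eqref{eq:three} and \eqref{eq:slopes}, we find
\begin{gather*}
\sigma_\nu(\tV)\le C\kappa\big(\sigma_\nu(D_e)+|\nu-e|^2\big),\qquad\sigma_e(\tV)\le C\kappa\,\sigma_e(D_e),\\
(\nu-e)\cdot\bar\xi=\int G_0(D_e-D_\nu)\le2\sigma_e(D_e)-\frac b8|\nu-e|^2.
\end{gather*}
On the other hand, since $\sigma_{-e}=\sigma_e$, \eqref{eq:three} and \eqref{eq:moments} give
\[
X\le\sigma_\nu(\tV)+\sigma_e(\tV)+(\nu-e)\cdot\bar\xi-\frac c{2\kappa}\big(\sigma_\nu(D_e)+\sigma_e(D_e)\big).
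\]
For small $\kappa$ the right-hand side is nonpositive, a contradiction.
\end{proof}

\subsection{The non-homogeneous inequality}

\begin{proposition}\label{prop:cosh}
There are $\kappa\in(0,1)$ and $C$, depending only on $p$ and $d$, with the following property. Let $w:\R^d\to\R$ be bounded and $\Lambda$-Lipschitz, with $\Lambda\ge1$. Put
\[
R=h/\kappa,\qquad\delta=h^{2q},\qquad\rho=2R\big(1+\arsinh(\Lambda/\delta)\big),\qquad H(z)=\delta R\big(\cosh(|z|/R)-1\big),
\]
\[
V(x)=\min_z\{w(x-z)+H(z)\},\qquad W(x)=\min_z\{V(x-z)+H(z)\}.
\]
Then $w-\Lambda\rho\le W\le w$. If $f_0\in\R$ and $\Delta_pw\le f_0$ weakly in $B_\rho(x_0)$, then
\[
\Delta_p^hW(x_0)\le f_0+C\Lambda^{p-1}h.
\]
\end{proposition}

\begin{proof}
The constants below do not depend on $\kappa$, which we reduce finitely many times.

\textbf{Step 1: Preliminaries.} The function $V$ is also $\Lambda$-Lipschitz. So every minimizer $z$ in either formula satisfies $|\nabla H(z)|=\delta\sinh(|z|/R)\le\Lambda$, that is, $|z|\le\rho/2-R$. This gives the bounds for $W$. It also shows that all the points at which we use the inequality $\Delta_pw\le f_0$ lie in $B_\rho(x_0)$.

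Since $0\le D^2H(z)\le\frac\delta R\cosh(|z|/R)\,I$, we have
\begin{equation}\label{eq:H}
0\le H(z+\xi)-H(z)-\nabla H(z)\cdot\xi\le2(\delta+|\nabla H(z)|)\,|\xi|^2/R\qquad\text{for }|\xi|\le R.
\end{equation}
If $z$ is a minimizer for $V(x)$ and $\zeta=\nabla H(z)$, it follows that
\begin{equation}\label{eq:semi2}
V(x+\xi)\le V(x)+\zeta\cdot\xi+2(\delta+|\zeta|)\,|\xi|^2/R\qquad\text{for }|\xi|\le R.
\end{equation}
Thus $V$ is semiconcave, and $\nabla V(x)=\zeta$ at points of differentiability.

Let $z_0$ be a minimizer for $W(x_0)$. Put $x_1=x_0-z_0$, $\zeta_0=\nabla H(z_0)$ and $\lambda=|\zeta_0|$. By minimality,
\begin{equation}\label{eq:below}
V(x_1+\xi)\ge V(x_1)+H(z_0)-H(z_0-\xi)\qquad\text{for all }\xi.
\end{equation}
Compare this with \eqref{eq:semi2} at $x_1$. Since $\nabla H$ is injective, the minimizer for $V(x_1)$ is $z_0$.

\textbf{Step 2: The case $\lambda\le\delta$.} Here $|z_0|\le R$, and $|\nabla H|\le C\delta$ in $B_{2R}$. Hence, in $B_{Lh}$,
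\[
W(x_0+\xi)-W(x_0)\le H(z_0+\xi)-H(z_0)\le C\delta h.
\]
So $a^+\le C\delta h$ and $a^-\ge-C\delta h$. The monotonicity of $\Phi$ and \eqref{eq:Phibounds} give $\Delta_p^hW(x_0)\le C\delta^{p-1}/h=Ch$.

Similarly, $w\ge w(y_0)-C\delta R$ in $\overline B_R(y_0)$, where $y_0=x_1-z_0$. If $f_0<0$, Lemma \ref{lem:jets}(b) gives $|f_0|^qR^{p'}\le C\delta R$. Thus $f_0\ge-C\delta^{p-1}/R\ge-Ch$ in all cases, and the proposition follows.

\textbf{Step 3: Pointwise inequalities when $\lambda>\delta$.} Put $e=\zeta_0/\lambda$. By \eqref{eq:H}--\eqref{eq:below},
\[
|V(x_1+\xi)-V(x_1)-\zeta_0\cdot\xi|\le4\lambda|\xi|^2/R\qquad\text{for }|\xi|\le R.
\]
Let $x\in B_{2Lh}(x_1)$, with $z$ and $\zeta$ as in \eqref{eq:semi2}. Use \eqref{eq:semi2} with $\xi$ of length $h$ pointing in the direction of $\zeta_0-\zeta$. This gives $|\zeta-\zeta_0|\le C\kappa(\lambda+|\zeta|)$, and hence $|\zeta-\zeta_0|\le C\kappa\lambda$.

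Next, for $|\xi|\le R$,
\[
W(x+z_0)\le V(x+\xi)+H(z_0-\xi)\le V(x)+H(z_0)+(\zeta-\zeta_0)\cdot\xi+C\lambda|\xi|^2/R.
\]
The choice $\xi=-cR(\zeta-\zeta_0)/\lambda$ yields $W(x+z_0)\le V(x)+H(z_0)-cR|\zeta-\zeta_0|^2/\lambda$.

Finally, suppose that $V$ is twice differentiable at $x$, with Hessian $Y$. Put $y=x-z$, $n=\zeta/|\zeta|$ and $T=\Sigma_\nu^{1/2}\Sigma_n^{-1/2}$. Then $T\Sigma_nT^\top=\Sigma_\nu$ and $|T-I|\le C|n-\nu|$. We have
\[
w(y+\xi)\ge V(x+T\xi)-H(z+(T-I)\xi),
\]
with equality at $\xi=0$. At $\xi=0$ the right-hand side has gradient $\zeta$ and Hessian $T^\top YT-(T-I)^\top D^2H(z)(T-I)$. By Lemma \ref{lem:jets}(a),
\[
\tr(\Sigma_\nu Y)\le f_0|\zeta|^{2-p}+C\lambda|n-\nu|^2/R.
\]

Define $\tV,\tW$ by \eqref{eq:rescale}, and let $\beta=hf_0/(6d\lambda^{p-1})$. We have shown that, almost everywhere in $B_{2L}$ and for all $\nu$,
\begin{gather}
|\nabla\tV-e|\le C\kappa,\qquad D^2\tV\le C\kappa I,\qquad\tW\le\tV-\frac c\kappa|\nabla\tV-e|^2,\label{eq:flat}\\
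\tr(\Sigma_\nu D^2\tV)\le6d\beta|\nabla\tV|^{2-p}+C\kappa\big(|\nabla\tV-e|^2+|\nu-e|^2\big).\label{eq:freeze2}
\end{gather}
By \eqref{eq:flat}, inequality \eqref{eq:freeze2} remains true with $\min\{\beta,C\kappa\}$ in place of $\beta$, for a suitable $C$. We make this replacement, so that
\begin{equation}\label{eq:beta}
\beta\le C\kappa\qquad\text{and}\qquad\beta\le hf_0/(6d\lambda^{p-1}).
\end{equation}

\textbf{Step 4: Averaging.} Put
\[
Q_\nu=\sigma_\nu(|\nabla\tV-e|^2),\qquad P_\nu=Q_\nu+\kappa|\nu-e|^2,\qquad\bar\xi=\int G_0\nabla\tV,\qquad s=e\cdot\bar\xi.
\]
Then $Q_\nu\le C\kappa^2$ and $P_\nu\le C\kappa$. Lemma \ref{lem:green} and \eqref{eq:G} give
\begin{equation}\label{eq:avg}
|\bar\xi-be|\le Q_\nu^{1/2},\qquad|\sigma_\nu(\tV)|\le LQ_\nu^{1/2},\qquad\sigma_\nu(\tV)\le\beta+C|\beta|Q_\nu^{1/2}+CP_\nu.
\end{equation}
If $\beta<0$, the last two inequalities imply
\begin{equation}\label{eq:neg}
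|\beta|\le C_1P_\nu^{1/2}\qquad\text{for every }\nu,
\end{equation}
where we may assume $C_1\ge2L$. Taking $\nu=e$ and recalling \eqref{eq:beta}, we see that $|\beta|\le C\kappa$ for either sign of $\beta$. Also $|s-b|\le Q_e^{1/2}\le C\kappa$.

By \eqref{eq:avg},
\[
(\nu-e)\cdot\bar\xi\le-\tfrac b2|\nu-e|^2+Q_\nu^{1/2}|\nu-e|\le-\tfrac b4|\nu-e|^2+Q_\nu/b.
\]
Together with \eqref{eq:flat} and $\mu_\nu\ge\frac12\sigma_\nu$, this gives
\begin{equation}\label{eq:X}
\mu_\nu(\tW)\le s+X_\nu,\qquad\mu_{-e}(\tW)\le-s+X_e,\qquad\text{where }X_\nu=\sigma_\nu(\tV)-\frac c\kappa P_\nu.
\end{equation}

\textbf{Step 5: Conclusion.} Fix $C_2$ such that $|r^{p-2}-b^{p-2}|\le C_2b^{p-2}|r-b|$ for $|r-b|\le b/2$. Put
\[
t=\beta-4C_2|\beta|\big(|\beta|+|s-b|\big).
\]
For small $\kappa$ we have $|t-\beta|\le|\beta|/2$. We claim that $X_\nu\le t$ for every $\nu$.

If $|\beta|\le C_1P_\nu^{1/2}$, then \eqref{eq:avg} gives $\sigma_\nu(\tV)\le\beta+CP_\nu$ and $\beta-t\le CP_\nu$. The claim follows for small $\kappa$. Otherwise $\beta>0$ by \eqref{eq:neg}, and $X_\nu\le LP_\nu^{1/2}\le\beta/2\le t$. This proves the claim.

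By \eqref{eq:X}, the increments of $W$ at $x_0$ satisfy $a^+\le h\lambda(s+t)$ and $a^-\ge h\lambda(s-t)$. By \eqref{eq:Phibounds} and $|t|\le2|\beta|$, with the appropriate sign,
\[
\Phi(s+t,s-t)\le t(s\pm t)^{p-2}+Ch^2\le b^{p-2}\big(t+C_2|t|(|s-b|+|t|)\big)+Ch^2\le b^{p-2}\beta+Ch^2.
\]
The monotonicity and homogeneity of $\Phi$, together with \eqref{eq:beta}, now yield
\[
\Delta_p^hW(x_0)\le\frac{(h\lambda)^{p-1}}{\gamma h^p}\big(b^{p-2}\beta+Ch^2\big)\le f_0+C\lambda^{p-1}h.
\]
Since $\lambda\le\Lambda$, the proof is complete.
\end{proof}

\section{The dynamic programming principle}\label{sec:dpp}

\subsection{Existence, uniqueness and comparison}

For a bounded open set $O$, write $O^h=O+B_{Lh}$.

\begin{lemma}\label{lem:comp}
Let $U_1,U_2$ be bounded Borel functions on $O^h$ with $\Delta_p^hU_1\ge\Delta_p^hU_2$ in $O$. Then
\[
\sup_O(U_1-U_2)\le\sup_{O^h\setminus O}(U_1-U_2).
\]
Moreover, \eqref{eq:DPP} has a unique bounded Borel solution.
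\end{lemma}

\begin{proof}
The operator $\A_h$ is obtained by successive maxima and minima from linear averages of the form
\begin{equation}\label{eq:P}
\mathcal P\varphi(x)=(1-\pi_1-\pi_2)\varphi(x)+\sum_{i=1}^2\pi_i\int\varphi(x+hv)\dd\mu_{\nu_i}(v).
\end{equation}
Here $\pi_i\ge0$ and $\pi_0\le\pi_1+\pi_2\le1$, for some $\pi_0>0$ depending on $p$ and $h$. Consequently, $\A_h[U_1]-\A_h[U_2]\le\sup_{\mathcal P}\mathcal P(U_1-U_2)$.

The density of $\mu_\nu$ is at least $k_0/2$ in $B_\ell$. So there is $N$ with $\int e^{Nhv_1}\dd\mu_\nu\ge2$ for all $\nu$. Let $\Psi(x)=N'-e^{Nx\cdot e_1}$, with $N'$ so large that $\Psi\ge1$ in $O^h$. Then there is $c_h\in(0,1)$ such that
\begin{equation}\label{eq:Psi}
\mathcal P\Psi(x)\le\Psi(x)-\pi_0e^{Nx\cdot e_1}\le(1-c_h)\Psi(x)\qquad\text{for all $x\in O$ and all }\mathcal P.
\end{equation}
After adding a constant to $U_2$, assume that $Z=U_1-U_2\le0$ in $O^h\setminus O$. Put $m=\sup_OZ_+/\Psi$. By \eqref{eq:AvsDelta}, in $O$ we have $Z\le\A_h[U_1]-\A_h[U_2]\le m(1-c_h)\Psi$. Hence $m=0$.

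Now take $O=\Omega$ and consider the bounded Borel functions that equal $g$ outside $\Omega$. By the same estimate, replacing $U$ in $\Omega$ by $\A_h[U]-\veps^2J_p(f)$ is a contraction for the complete metric $\sup_\Omega|U_1-U_2|/\Psi$. Its fixed point is $u_h$.
\end{proof}

\subsection{Boundary estimates and stability}

In this subsection and in the proof of Theorem \ref{thm:rate}, we work under the hypotheses of that theorem, and the constants may depend on the quantities listed there. For $z\in\R^d$ and $r>0$ put
\[
\Theta_{z,r}(x)=r^{-dq}-|x-z|^{-dq}.
\]
This function is nonnegative outside $B_r(z)$. Away from $z$ its gradient does not vanish, and $\Delta_p^{\rm N}\Theta_{z,r}=-pdq|x-z|^{-dq-2}<0$.

\begin{lemma}\label{lem:bdry}
The solution $u$ of \eqref{eq:D} is $\Lambda$-Lipschitz in $\R^d$, with $\Lambda\le C$. For $h<h_0$ and $x\in\Omega$,
\[
|u_h(x)-u(x)|\le C\big(\dist(x,\partial\Omega)+h\big).
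\]
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega$, let $B_{2\varrho}(z_0)$ be an exterior ball at $x_0$, and put $z=(x_0+z_0)/2$. The parallelogram law gives $|x-z|^2\ge\varrho^2+\frac12|x-x_0|^2$ in $\overline\Omega$. Hence $\Theta_{z,\varrho}\ge c|x-x_0|^2$ there. For a large constant $N$, the function
\[
\mathcal B(x)=g(x_0)+\nabla g(x_0)\cdot(x-x_0)+N\Theta_{z,\varrho}(x)
\]
satisfies $\mathcal B\ge g$, $|\nabla\mathcal B|\ge1$ and $\Delta_p\mathcal B\le-\|f\|_\infty-1$ in $\overline\Omega$. Thus $u\le\mathcal B$.

For small $h$, Theorem \ref{thm:exp}(b) gives $\Delta_p^h\mathcal B\le f$ in $\Omega$. Also $\mathcal B\ge g-Ch$ in $\Omega^h$. Lemma \ref{lem:comp} then gives $u_h\le\mathcal B+Ch$. The lower bounds are symmetric. Taking for $x_0$ a nearest boundary point to $x$, we obtain
\[
|u(x)-g(x)|\le C\dist(x,\partial\Omega),\qquad|u_h(x)-g(x)|\le C\big(\dist(x,\partial\Omega)+h\big).
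\]
The first inequality and the gradient estimate \eqref{eq:grad}, with $r=\frac12\dist(x,\partial\Omega)$, give the Lipschitz bound.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $0<\eta\le2\|f\|_\infty+1$, and let $w$ solve \eqref{eq:D} with $f-\eta$ in place of $f$. Then
\[
0\le w-u\le C\eta^{\min\{1,q\}}.
\]
If $f\ge c_0>0$ or $f\le-c_0<0$, then $w-u\le C\eta$.
\end{lemma}

\begin{proof}
The inequality $w\ge u$ follows from comparison. For the upper bound we use Stampacchia's truncation argument. Let $r=\max\{p,2\}$. The gradients of $u$ and $w$ are bounded by Lemma \ref{lem:bdry}, so
\[
\big(|\nabla w|^{p-2}\nabla w-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla(w-u)\ge c|\nabla(w-u)|^r.
\]
For $k\ge0$ put $Z_k=(w-u-k)_+$, $y(k)=\int_\Omega Z_k$ and $A_k=\{Z_k>0\}$. Testing the equations with $Z_k$ gives $c\int|\nabla Z_k|^r\le\eta\,y(k)$. By the Sobolev and H\"older inequalities,
\[
y(k)\le C|A_k|^{1/d}\int|\nabla Z_k|\le C|A_k|^{1/d+1/r'}(\eta\,y(k))^{1/r}.
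\]
Since $|A_k|=-y'(k)$ a.e., this reads $y\le C\eta^{1/(r-1)}(-y')^{1+r'/d}$. In particular $y(0)\le C\eta^{1/(r-1)}$. Integrating the differential inequality shows that $y(k)=0$ for $k\ge C\eta^{1/(r-1)}$.

If $\pm f\ge c_0$, we may assume that $\eta<c_0/2$. Let $\lambda^{p-1}=1\mp\eta/c_0$. Then $\Delta_p(\lambda u)\le f-\eta$, and comparison gives $w\le\lambda u+|1-\lambda|\,\|g\|_\infty\le u+C\eta$.
\end{proof}

\subsection{Error estimates and convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Since $\A_h$ is odd, it suffices to bound $u_h-u$ from above. We write $\Omega_\rho=\{x\in\Omega:\dist(x,\partial\Omega)>\rho\}$.

\textbf{Case (a).} Let $W=\underline u_{Kh}$, with $K$ large enough for Proposition \ref{prop:ball}. That proposition gives $\Delta_p^hW\le0$ in $\Omega_{2Kh}$. Outside this set, Lemma \ref{lem:bdry} gives $u_h\le u+Ch\le W+Ch$. By Lemma \ref{lem:comp}, $u_h\le W+Ch\le u+Ch$ everywhere.

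\textbf{Cases (b) and (c).} Let $\Lambda\ge1$ be the Lipschitz bound of Lemma \ref{lem:bdry} for right-hand sides bounded by $3\|f\|_\infty+1$. Let $\rho\le C\rho_h$ and $C_*$ be the radius and the constant of Proposition \ref{prop:cosh}. Put
\[
\eta=\sup\{|f(x)-f(y)|:x\in\Omega_\rho,\ |x-y|\le\rho\}+C_*\Lambda^{p-1}h,
\]
where the supremum is zero if $\Omega_\rho$ is empty. For small $h$ we have $\eta\le2\|f\|_\infty+1$. Subdividing the segments $[x,y]\subset\Omega$ shows that $\eta\le C(\omega_f(\rho_h)+h)$.

Let $w$ be as in Lemma \ref{lem:stab}, and let $W$ be its double inf-convolution from Proposition \ref{prop:cosh}. For $x_0\in\Omega_\rho$ we have $\Delta_pw\le f(x_0)-C_*\Lambda^{p-1}h$ in $B_\rho(x_0)$. Therefore $\Delta_p^hW\le f$ in $\Omega_\rho$. Outside $\Omega_\rho$,
\[
u_h\le u+C\rho\le w+C\rho\le W+C\rho.
\]
Lemma \ref{lem:comp} gives $u_h\le W+C\rho\le w+C\rho$ everywhere, and Lemma \ref{lem:stab} finishes the proof.
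\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Existence and uniqueness are in Lemma \ref{lem:comp}. We prove the convergence.

\textbf{Step 1.} Suppose that (B) holds. By comparison, both $u$ and $u_h$ change by at most $\eta$ when $g$ changes by at most $\eta$ near $\overline\Omega$. So we may assume that $g$ is smooth, and Theorem \ref{thm:rate}(c) applies.

\textbf{Step 2.} Now assume only (C). We adapt the usual iteration at the boundary. Comparison with $\pm(\|g\|_\infty+N\Theta_{z,1})$, where $\dist(z,\Omega)=2$ and $N$ is large, shows that $u_h$ is bounded uniformly for small $h$. Fix $x_0\in\partial\Omega$ and put
\[
m(r)=\limsup_{h\to0^+}\ \sup_{B_r(x_0)}(u_h-g(x_0))_+.
\]
Let $B_{c_\Omega r}(z)\subset B_r(x_0)\setminus\overline\Omega$. Let $\Theta$ be the multiple of $\Theta_{z,c_\Omega r/2}$ that equals $1$ on $\partial B_{3r}(z)$. Then $\Theta\le\vartheta$ in $B_{2r}(z)$, and $\Delta_p\Theta\le-cr^{-p}$ in $O=\Omega\cap B_{3r}(z)$. Here $\vartheta\in(0,1)$ and $c>0$ do not depend on $r$.

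If $C$ is large and $h$ is small, the function
\[
\mathcal B=g(x_0)+\osc_{B_{5r}(x_0)\setminus\Omega}g+\big(m(5r)+Cr^{p'}\big)\Theta
\]
satisfies $\Delta_p^h\mathcal B\le f$ in $O$ and $\mathcal B\ge u_h$ in $O^h\setminus O$. Since $B_r(x_0)\subset B_{2r}(z)$, Lemma \ref{lem:comp} gives
\[
m(r)\le\osc_{B_{5r}(x_0)\setminus\Omega}g+\vartheta\big(m(5r)+Cr^{p'}\big).
\]
Letting $r\to0$ gives $m(0^+)=0$. The same argument applies to $-u_h$.

\textbf{Step 3.} Let $\eta>0$. By Step 2 and the compactness of $\partial\Omega$, there is a smooth open set $\Omega'\Subset\Omega$ such that $|u_h-u|\le\eta$ outside $\Omega'$ for all small $h$. Let $u_h'$ solve \eqref{eq:DPP} in $\Omega'$ with exterior datum $u$. Then $|u_h-u_h'|\le\eta$ by Lemma \ref{lem:comp}, and $u_h'\to u$ uniformly by Step 1.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:exact}]
Assume the two inequalities, and let $B\Subset\Omega$ be a ball. Let $u_h$ solve \eqref{eq:DPP} in $B$ with $f=0$ and an exterior datum equal to $u$ near $\overline B$. For $r=Kh$ and small $h$ we have $\Delta_p^h\underline u_r\le0\le\Delta_p^h\overline u_r$ in $B$. By Lemma \ref{lem:comp},
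\[
\overline u_r-o(1)\le u_h\le\underline u_r+o(1)\quad\text{uniformly in }B.
\]
So $u_h\to u$, and $u$ is $p$-harmonic in $B$ by Theorem \ref{thm:conv}.
\end{proof}

\subsection{Sharpness of the rates}

The lower bounds in one dimension come from the next term in the expansion of $\Delta_p^h$.

\begin{lemma}\label{lem:1d}
Let $d=1$, $p\ne2$ and $\gamma_1=|p-2|/(12b)$. There is $C=C(p)$ such that the following holds. Let $\varphi'=G^q$, where $G>0$ is $C^3$. Suppose that, for some $r\ge Ch$,
\[
|G^{(j)}|\le G(x)r^{-j}\quad\text{on }[x-Lh,x+Lh],\qquad j=1,2,3.
\]
Then, at the point $x$,
\[
\Big|\Delta_p^h\varphi-G'-2\gamma_1h\frac{G'|G'|}G\Big|\le C\Big(\frac{h^2}{r^3}+h\Big)G.
\]
\end{lemma}

\begin{proof}
In one dimension $\sigma_\nu$ does not depend on $\nu$. Hence $a^\pm=\bar a\pm a^0$, where $a^0$ comes from the even part of the density of $\mu_\nu$ and $\bar a>0$ from the odd part. On the given interval, $|\varphi^{(j+1)}|\le CG(x)^qr^{-j}$ for $j\le3$. Taylor's formula and $(p-1)\varphi''=G^{q-1}G'$ give
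\[
a^0=\frac{h^2}6G^{q-1}\big(G'+O(h^2Gr^{-3})\big),\qquad\bar a=bhG^q\big(1+O(h^2r^{-2})\big).
\]
The number $a$ in \eqref{eq:Phi} equals $\bar a+\sgn(p-2)|a^0|$. Therefore
\[
a^{p-2}=(bhG^q)^{p-2}\big(1+2\gamma_1h|G'|/G+O(h^2r^{-2})\big).
\]
The result follows from \eqref{eq:Phibounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (a), take $g=|x|^2$ in $B_2$. Then $u\equiv1$ in $\Omega$, and $u_h\ge1$ by comparison. If $1-\ell h/4<|x|<1$, a fixed proportion of $B_{\ell h}(x)$ lies outside $B_{1+\ell h/4}$. Each $\mu_\nu$ has density at least $k_0/2$ in $B_\ell$, so $u_h(x)=\M_h[u_h](x)\ge1+ch$.

We treat (b) and (c) together. We take $f=F'$, where $F$ is odd and nonnegative on $[0,\infty)$. Then $u(x)=-\int_{|x|}^3F^q$.

In case (b), let $F(x)=x$. In case (c), let $F=F_0+2\gamma_1\rho_h\chi$, where $F_0$ and $\chi$ are fixed smooth odd functions such that
\begin{itemize}
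\item $F_0(x)=x$ on $[0,1]$, $F_0>0$ on $(0,2)$, and $F_0=0$ on $[2,\infty)$;
\item $\chi$ is nondecreasing, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[3/2,\infty)$.
\end{itemize}
With large constants $N$ and $N'$ to be chosen, put
\[
G(x)=F(x)+Nh-\gamma_1h\log\Big(1+\frac x{Nh}\Big)+N'hx,\qquad\varphi(x)=-\int_x^{3+Lh}G^q,
\]
for $-Lh\le x\le3+Lh$. We claim that $\Delta_p^h\varphi\ge f$ on $[0,3]$ for small $h$. The constants $c,C$ in the next two steps do not depend on $N$ and $N'$, provided that $N$ is large and $h$ is small in terms of $N$ and $N'$.

\textbf{Step 1: $0\le x\le1/2$.} Here $f=1$. With $y=x+Nh$, we have
\[
0.9y\le G\le1.1y,\qquad G'=1-\gamma_1h/y+N'h\ge0.9.
\]
Lemma \ref{lem:1d} applies with $r=y/2$. It gives
\[
\Delta_p^h\varphi\ge1+N'h-\frac{\gamma_1h}y+1.4\,\frac{\gamma_1h}y-C\frac{h^2}{y^2}-Ch.
\]
Since $y\ge Nh$, this is at least $1$ if $N$ and $N'$ are large.

\textbf{Step 2: $1/2\le x\le3$.} Here $G=F-\gamma_1\rho_h+O(h)$, and the first three derivatives of $G$ are bounded. In case (b), $G\ge1/4$. In case (c), $G\ge c(F_0+\rho_h)$. Also $|F_0'|\le CF_0^{1/2}$, because $F_0$ is smooth and nonnegative on $[0,\infty)$.

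In both cases $|G'|\le CG^{1/2}$, and Lemma \ref{lem:1d} applies with $r=cG^{1/2}\ge c\rho_h^{1/2}$. It gives
\[
\Delta_p^h\varphi\ge G'-Ch\ge f+N'h-Ch.
\]
This is at least $f$ if $N'$ is large, and the claim is proved.

\textbf{Step 3: Comparison.} Let $U(x)=\varphi(|x|)$. Since $\varphi$ is increasing, $U\ge\varphi$, with equality for $x\ge0$. By monotonicity and symmetry, $\Delta_p^hU\ge f$ in $\Omega$. Also $U\le0$ in $\Omega^h$. Lemma \ref{lem:comp} gives $u_h\ge U$, and so
\[
u_h(2)-u(2)\ge\int_2^3(F^q-G^q)-\int_3^{3+Lh}G^q.
\]
In case (b) the right-hand side is at least $c\rho_h-Ch$. In case (c) we have $F=2\gamma_1\rho_h$ and $G=\gamma_1\rho_h+O(h)$ for $x\ge2$, so it is at least $c\rho_h^q$.
\end{proof}

\section{The associated game}\label{sec:game}

A strategy for a player is a sequence of Borel maps that prescribe each choice of that player in terms of everything that has happened before. A pair of strategies $(S_{\rm I},S_{\rm II})$ and a starting point $x_0$ determine the law of the game. Let $\mathcal J(S_{\rm I},S_{\rm II})$ be the expectation of \eqref{eq:payoff}. Theorem \ref{thm:game} asserts that
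\[
\sup_{S_{\rm I}}\inf_{S_{\rm II}}\mathcal J=\inf_{S_{\rm II}}\sup_{S_{\rm I}}\mathcal J=u_h(x_0).
\]

\begin{proof}[Proof of Theorem \ref{thm:game}]
Given the choices made in a turn, the law of the next position is an average of the form \eqref{eq:P}. By \eqref{eq:Psi}, the process $\Psi(x_{k\wedge\tau})+c_h(k\wedge\tau)$ is a positive supermartingale for any pair of strategies. Hence $\mathbb E\tau\le\Psi(x_0)/c_h$, and $\mathcal J$ is well defined.

Consider a single turn starting at $x\in\Omega$, with payoff $u_h$ evaluated at the next position. The best directions in g(iv) yield $\Sh_h^\pm[u_h](x)$. After the best choice in g(ii), the expected payoff is
\begin{itemize}
\item $\A_h^+[u_h](x)$ if Player I is favored;
\item $\A_h^-[u_h](x)$ if Player II is favored;
\item $\A_h^0[u_h](x)$ if both pass.
\end{itemize}
Thus the value of the turn is $\max\{\A_h^+,\min\{\A_h^0,\A_h^-\}\}$. This equals the median $\A_h[u_h](x)$, because $\A_h^+\le\A_h^-$ (take $(s,t)=(0,h^{-2\alpha})$ in both).

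Every choice is made in a compact set, and its value is continuous in the choice and Borel in $x$. So the optimal choices can be taken to be Borel functions of $x$. They define strategies $S_{\rm I}^*$ and $S_{\rm II}^*$.

If Player I uses $S_{\rm I}^*$, then, whatever Player II does, on $\{k<\tau\}$ we have
\[
\mathbb E[u_h(x_{k+1})\mid\mathcal F_k]\ge\A_h[u_h](x_k)=u_h(x_k)+\veps^2J_p(f(x_k)),
\]
where $\mathcal F_k$ is generated by the first $k$ turns. Hence $u_h(x_{k\wedge\tau})-\veps^2\sum_{i<k\wedge\tau}J_p(f(x_i))$ is a submartingale. It is bounded by a constant times $1+\tau$, so dominated convergence gives $\mathcal J(S_{\rm I}^*,S_{\rm II})\ge u_h(x_0)$. In the same way, $\mathcal J(S_{\rm I},S_{\rm II}^*)\le u_h(x_0)$. Since $\sup\inf\le\inf\sup$, the theorem follows.
\end{proof}

\appendix

\section{A truncated geometric mean as a median}\label{app:A}

For $a^\pm\in\R$ and $a^0=(a^+-a^-)/2$, put
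\[
F^+=\min_{(s,t)\in\Gamma_h}(sa^++ta^0),\qquad F^-=\max_{(s,t)\in\Gamma_h}(-sa^-+ta^0),\qquad F=\med\{F^+,a^0,F^-\}.
\]
When $a^\pm$ are the increments of $\varphi$, we have $\A_h[\varphi]=\varphi+\theta F$.

\begin{lemma}\label{lem:median}
We have $F=J_p(\Phi(a^+,a^-))$. Consequently \eqref{eq:AvsDelta} holds, and $\Phi$ is nondecreasing in $a^+$ and nonincreasing in $a^-$.
\end{lemma}

\begin{proof}
Note that $F^+\le h^{-2\alpha}a^0\le F^-$. This settles the case $a^0=0$, and the case $\alpha=0$ is immediate. Exchanging $a^+$ and $a^-$ changes the sign of both $F$ and $\Phi$. So we may assume that $n:=a^0>0$. We must show that
\[
F=\begin{cases}n&\text{if }a<n,\\ a^\alpha n^{1-\alpha}&\text{if }n\le a\le h^{-2}n,\\ h^{-2\alpha}n&\text{if }a>h^{-2}n.\end{cases}
\]
Put $\Lambda_a(c)=\alpha c^{1-\alpha}a+(1-\alpha)c^{-\alpha}n$ for $c\in[h^2,1]$. Then $\Lambda_a'(c)=\alpha(1-\alpha)c^{-\alpha-1}(ca-n)$.

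If $\alpha>0$, then $a=a^+$ and $F^-\ge h^{-2\alpha}n\ge\max\{n,F^+\}$. Hence
\[
F=\max\big\{n,\min\{h^{-2\alpha}n,\min\Lambda_a\}\big\}.
\]
If $a<n$, then $\Lambda_a(1)<n$. If $n\le a\le h^{-2}n$, the minimum of $\Lambda_a$ is attained at $c=n/a$, and it equals $a^\alpha n^{1-\alpha}\in[n,h^{-2\alpha}n]$. If $a>h^{-2}n$, then $\Lambda_a\ge\Lambda_{h^{-2}n}\ge h^{-2\alpha}n$. This gives the formula.

If $\alpha<0$, then $a=a^-$ and $F^+\le h^{-2\alpha}n\le\min\{n,F^-\}$. Hence
\[
F=\min\big\{n,\max\{h^{-2\alpha}n,\max\Lambda_a\}\big\}.
\]
If $a<n$, then $\Lambda_a(1)>n$. If $n\le a\le h^{-2}n$, the maximum of $\Lambda_a$ equals $a^\alpha n^{1-\alpha}\in[h^{-2\alpha}n,n]$. If $a>h^{-2}n$, then $\Lambda_a\le\Lambda_{h^{-2}n}\le h^{-2\alpha}n$. This gives the formula again.

The monotonicity of $F$ is clear from its definition.
\end{proof}

\section{Weak solutions and viscosity solutions}\label{app:B}

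We use the following classical facts, for bounded $f$.

\noindent$\bullet$ A weak subsolution of \eqref{eq:pde} that lies below a weak supersolution on the boundary of a bounded open set lies below it inside; see \cite{HKM}.

\noindent$\bullet$ Under (C), problem \eqref{eq:D} has a unique solution in $C(\overline\Omega)\cap W^{1,p}_{\rm loc}(\Omega)$. If $g$ is Lipschitz, then $u-g\in W_0^{1,p}(\Omega)$; see \cite{GZ,HKM}.

\noindent$\bullet$ Solutions are $C^1$ \cite{DiB,Tol}, and a solution in $B_r(x)$ satisfies
\begin{equation}\label{eq:grad}
|\nabla u(x)|\le C(p,d)\Big(r^{-1}\osc_{B_r(x)}u+(r\|f\|_\infty)^q\Big).
\end{equation}

\begin{lemma}\label{lem:jets}
Let $w$ and $f$ be continuous, with $\Delta_pw\le f$ weakly in an open set containing $\overline B_R(y)$.
\begin{enumerate}[\rm(a)]
\item Suppose that $w(y+\xi)\ge w(y)+\zeta\cdot\xi+\frac12X\xi\cdot\xi+o(|\xi|^2)$, with $\zeta\ne0$ and $X$ symmetric. Then $|\zeta|^{p-2}\tr(\Sigma_{\zeta/|\zeta|}X)\le f(y)$.
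\item If $f\le f_0<0$ in $B_R(y)$, then $\min_{\partial B_R(y)}w\le w(y)-(|f_0|/d)^qR^{p'}/p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. For small $\eta>0$, the quadratic polynomial with $X-\eta I$ in place of $X$ is then a classical subsolution in a small ball around $y$. It equals $w$ at $y$ and lies strictly below $w$ on the boundary of the ball, which contradicts comparison.

For (b), compare $w$ with $-(|f_0|/d)^q|x-y|^{p'}/p'$ plus a constant. The $p$-Laplacian of this function is $f_0$.
\end{proof}

\begin{definition}\label{def:visc}
A function $u\in C(\Omega)$ satisfies $u=\A_h[u]-\veps^2J_p(f)+o(\veps^2)$ in the \emph{viscosity sense} if the following holds. Whenever $\varphi$ is admissible at $x\in\Omega$ and $u-\varphi$ has a local minimum (resp.\ maximum) at $x$, we have
\[
\A_h[\varphi](x)-\varphi(x)\le\veps^2J_p(f(x))+o(\veps^2)\qquad(\text{resp. }\ge)\qquad\text{as }h\to0^+.
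\]
\end{definition}

The use of flat test functions at critical points in the singular case is in the spirit of \cite{OS}. The equivalence of weak and viscosity solutions is well known \cite{JLM,JJ}. We include the short argument for our class of test functions.

\begin{proof}[Proof of Corollary \ref{cor:amvp}]
By Theorem \ref{thm:exp}(a), the inequalities in Definition \ref{def:visc} say that $\Delta_p\varphi(x)\le f(x)$ (resp.\ $\ge$). A weak solution satisfies them. This follows from Lemma \ref{lem:jets}(a) if $\nabla\varphi(x)\ne0$, and from Lemma \ref{lem:jets}(b) with $R\to0$ otherwise.

Conversely, suppose that $u$ satisfies them. Let $B\Subset\Omega$ be a ball, let $g$ be smooth with $g\ge u$ on $\partial B$, and let $\eta>0$. Let $w$ solve $\Delta_pw=f-\eta$ in $B$ with $w=g$ on $\partial B$. Suppose that $\max_{\overline B}(u-w)>0$.

Fix $s>\max\{2,p'\}$. For large $j$, the function $u(x)-w(y)-j|x-y|^s$ attains its maximum over $\overline B\times\overline B$ at an interior point $(x_j,y_j)$, and $|x_j-y_j|\to0$.

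If $x_j=y_j$, the penalization is admissible in each variable, and we get $f(x_j)\le0\le f(y_j)-\eta$. If $x_j\ne y_j$, the theorem of sums \cite[Theorem 3.2]{CIL} provides a limiting superjet $(\zeta,X)$ of $u$ at $x_j$ and a limiting subjet $(\zeta,Y)$ of $w$ at $y_j$, with $\zeta\ne0$ and $X\le Y$. Again $f(x_j)\le f(y_j)-\eta$. This is impossible for large $j$, so $u\le w$.

Let $\eta\to0$, using Lemma \ref{lem:stab}, and then let $g\to u$ uniformly on $\partial B$. We find that $u$ lies below the weak solution in $B$ with boundary values $u$. By symmetry the two coincide.
\end{proof}

\end{document}
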